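# Brownian Brownian motion via bounded variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disk of mass $M$ and a point particle of unit mass move in a planar dispersing container and collide elastically. Chernov and Dolgopyat proved that, as $M\to\infty$, the motion of a disk released from rest converges on the time scale $M^{2/3}$ to a diffusion. We give a short proof of this theorem, which also lowers the required smoothness of the walls from $C^4$ to $C^3$. The only statistical property of billiards that we quote is exponential decay of correlations of smooth functions on a table with fixed scatterers. Homogeneity strips, distortion bounds, stable manifolds and higher moment estimates are not used. The same argument covers a disk that starts with a positive fraction of the total energy.

## 1. Introduction

### 1.1. The model

A disk of radius $\mathbf r$ and mass $M\gg1$ has center $Q$ and velocity $V$. A point particle of mass $1$ has position $q$ and velocity $v$. Both move freely in a container $\mathcal D$, and the particle is reflected specularly by the walls. When the particle hits the disk, the relative velocity $v-V$ is reflected specularly and
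$$V^+=V^--\frac2{M+1}\langle v^+-V^+,n\rangle\, n,\tag{1.1}$$
where $n$ is the outer unit normal to the disk. The energy is normalized by
$$|v|^2+M|V|^2=1.\tag{1.2}$$

### 1.2. The container

Let $\mathcal D=\mathbb T^2\setminus\bigcup_i\mathbb B_i$, where the scatterers $\mathbb B_i$ are finitely many disjoint convex bodies. Two assumptions are in force throughout.

**Assumption A1.** Each $\partial\mathbb B_i$ is $C^3$ and has positive curvature.

**Assumption A2.** The horizon is finite: every segment of length $L_{\max}$ meets a scatterer.

The scatterers and the disk will be called *obstacles*. We fix a small $\delta_0>0$ and put
$$\Upsilon=\{Q\in\mathcal D:\ \operatorname{dist}(Q,\partial\mathcal D)\ge\mathbf r+\delta_0/2\}.$$

### 1.3. Billiard approximations

Freezing the disk at $Q\in\Upsilon$ produces a Sinai billiard. Write $e(\alpha)=(\cos\alpha,\sin\alpha)$. A collision is described by the obstacle, its outer normal $e(\psi)$ at the point of impact, and the outgoing direction $e(\theta)$. The angle of reflection is $\varphi=\theta-\psi\in[-\pi/2,\pi/2]$.

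The space $\Omega_0$ of such data does not depend on $Q$. Every collision map $F_Q:\Omega_0\to\Omega_0$ preserves the probability measure
$$d\mu=\mathrm{const}\cdot R(\psi)\cos\varphi\,d\psi\,d\theta,$$
where $R$ is the radius of curvature. The $\mu$-average of the free path is also independent of $Q$ [CM, Chapter 2]. It equals
$$\bar L=\pi\,\frac{\operatorname{Area}\mathcal D-\pi\mathbf r^2}{\operatorname{length}\partial\mathcal D+2\pi\mathbf r}.$$

We use the following known fact. *There are $C>0$ and $\vartheta_0<1$ such that for all $Q\in\Upsilon$, $f_1,f_2\in C^1(\Omega_0)$ and $k\ge0$,*
$$\bigl|\mu\bigl(f_1\cdot f_2\circ F_Q^k\bigr)-\mu(f_1)\mu(f_2)\bigr|\le C\vartheta_0^k\,\|f_1\|_{C^1}\|f_2\|_{C^1}.\tag{1.3}$$
For one table this is Young's theorem [Y]. By [DL2, Theorem 2.8(b)], the constants are uniform over tables with given perimeters, common two-sided bounds on free paths and curvatures, and a common $C^3$ bound. See also [DZ, SYZ].

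The momentum received by the frozen disk is the smooth function $\mathcal A$ equal to $-2\cos\varphi\;e(\psi)$ on the disk and to $0$ on the scatterers. Rotational symmetry gives $\mu(\mathcal A)=0$. The *diffusion matrix* is
$$\sigma_Q^2=\frac1{\bar L}\sum_{j\in\mathbb Z}\Gamma_j(Q),\qquad \Gamma_j(Q)=\mu\bigl(\mathcal A\,(\mathcal A\circ F_Q^j)^T\bigr),\tag{1.4}$$
and $\sigma_Q$ denotes its nonnegative symmetric square root.

## 2. Statement of results

We fix $Q(0)=Q_0$, $V(0)=V_0$ and $q(0)$. The initial direction of the particle is random, and it is measured relative to the disk if $q(0)$ lies on the disk. It has a density that is independent of $M$, or converges in $L^1$ as $M\to\infty$. Integrating over $q(0)$ extends our results to the smooth initial distributions of [CD].

### 2.1. Heavy disk at rest

Let $V_0=0$ and $\operatorname{dist}(Q_0,\partial\mathcal D)>\mathbf r+\delta_0$. To *stop* a trajectory means to freeze $Q$, and set the velocity to zero, from the first moment when $\operatorname{dist}(Q,\partial\mathcal D)=\mathbf r+\delta_0$. Denote the stopped motion of the disk by $(Q_*,V_*)$. As in [CD], we need nondegeneracy.

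**Assumption A3.** $\sigma^2_Q>0$ whenever $Q\in\mathcal D$ and $\operatorname{dist}(Q,\partial\mathcal D)\ge\mathbf r+\delta_0$.

**Theorem A.** *Assume A1–A3, and let $\mathbf w$ be a standard planar Brownian motion. The stopped solution of*
$$d\mathbf Q=\mathbf V\,d\tau,\qquad d\mathbf V=\sigma_{\mathbf Q}\,d\mathbf w,\qquad \mathbf Q(0)=Q_0,\quad\mathbf V(0)=0\tag{2.1}$$
*exists and is unique in law. For every $\tau_0>0$, the process $\bigl(Q_*(\tau M^{2/3}),\,M^{2/3}V_*(\tau M^{2/3})\bigr)$ converges to it weakly in the Skorokhod space over $[0,\tau_0]$ as $M\to\infty$.*

### 2.2. Heavy disk in linear motion

Let $V_0=\chi M^{-1/2}u_0$, where $|u_0|=1$ and $0<\chi<1$. Put $Q^\dagger(\tau)=Q_0+\tau\chi u_0$, and suppose that $\operatorname{dist}(Q^\dagger(\tau),\partial\mathcal D)>\mathbf r$ for $0\le\tau\le\tau_0$.

**Theorem B.** *Assume A1 and A2. On $[0,\tau_0]$, the process $M^{3/4}\bigl(V(\tau M^{1/2})-V_0\bigr)$ converges weakly to*
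$$\mathbf V(\tau)=(1-\chi^2)^{3/4}\int_0^\tau\sigma_{Q^\dagger(s)}\,d\mathbf w(s),$$
*and jointly with it $M^{1/4}\bigl(Q(\tau M^{1/2})-Q^\dagger(\tau)\bigr)$ converges to $\int_0^\tau\mathbf V(s)\,ds$.*

### 2.3. Comparison to previous works

Theorem A is the main result, Theorem 2, of the memoir of Chernov and Dolgopyat [CD], where the walls are assumed $C^4$. Theorem B is their Theorem 1. We know of no other proof of either. Their Theorem 3, in which $\mathbf r\to0$, requires a separate study of $\sigma_Q$ for small disks and is not treated here.

The outline of our argument is theirs: propagate measures on unstable curves, compare with the frozen billiard, and solve a martingale problem. The four laborious parts of [CD] are replaced as follows.

* **Growth of curves.** Instead of homogeneity strips and distortion bounds we use densities of bounded variation, as Lasota–Yorke [LY] and Rychlik [R] did for interval maps. Describing a collision by its incoming and outgoing directions is familiar from the generating function of Bialy and Mironov [BM].
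* **Shadowing.** Instead of stable holonomies we compare densities one collision at a time, in the manner of Keller [Ke]. Splitting nearby curves into matched and unmatched pieces comes from [DL1, DZ]; a coupling without stable manifolds also appears in [CCL]. Deducing equidistribution from mixing by thickening a curve goes back to Margulis, and was done for billiard flows in [BNST].
* **Uniqueness.** Chapter 5 of [CD] proves that $\sigma_Q$ is log-Lipschitz, in order to obtain pathwise uniqueness. We prove neither of these facts, because Hölder continuity suffices for uniqueness in law. This sufficiency is known [Me, P]. We include a brief proof that adapts the generalized coupling of Kulik and Scheutzow [KS].
* **Moments.** The block decompositions and fourth moment bounds give way to one Taylor expansion and a perturbed test function in the style of Kurtz [Ku].

## 3. Plan of the proofs

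### 3.1. General strategy

Put $\varepsilon=M^{-1/3}$. In Theorem A the rescaled velocity receives about $\varepsilon^{-2}$ kicks of size $\varepsilon\mathcal A$. To exclude a drift, the conditional mean of $\mathcal A$ must be $o(\varepsilon)$. Over a logarithmic number of collisions, the disk differs from a frozen one by $\eta\approx\varepsilon^2$. We therefore need a perturbation bound better than $\sqrt\eta$, and we will obtain one that is linear in $\eta$.

The useful observation is that a collision is singular only when read forward. Parametrize an unstable curve by the outgoing direction $\theta$. Then the *old* direction is a contracting function of the *new* one, and its second derivative stays bounded up to grazing. Each step of the dynamics thus resembles a piecewise expanding interval map with Lipschitz weights.

### 3.2. Precise definitions

We lift the system to the plane. On an obstacle $O$, the boundary point with outer normal $e(\psi)$ is $b(\psi)+\iota Q$, where $\iota=1$ for a copy of the disk and $\iota=0$ for a scatterer. The function $b$ is $C^2$, and $b'(\psi)=R(\psi)\,e(\psi+\pi/2)$.

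Let $\ell_0>0$ be a lower bound for the distances between obstacles when $Q\in\Upsilon$. Set
$$c=R\cos\varphi,\qquad a=c+\ell_0,\qquad\lambda_0=\frac{\max R}{\max R+\ell_0}<1,$$
so that $c\le\lambda_0a$.

After a collision with $O$, write $w=v-\iota V=|w|\,e(\theta)$ and $W=V/|w|$. The *state* is $x=(\psi,\theta,Q,W)$, together with the obstacle. Functions on $\Omega_0$ are regarded as functions of the state.

Suppose the next collision is with $O_1$, and mark its data by the index $1$. Put $\kappa=\iota-\iota_1$ and $m=1/(M+1)$. Define $h=1+O(|W|)$ and $\alpha=\theta+O(|W|)$ by
$$e(\theta)+\kappa W=h\,e(\alpha).$$
Seen from $O_1$, the particle travels some distance $\ell\ge\ell_0$ in the direction $e(\alpha)$, at speed $|w_1|=h|w|$. By (1.1), the collision map $F:x\mapsto x_1$ is given by
$$b_1(\psi_1)-b(\psi)-\kappa Q=\ell\,e(\alpha),\qquad\theta_1=2\psi_1+\pi-\alpha,\tag{3.1}$$
$$Q_1=Q+\ell W/h,\qquad W_1=W/h+m\,\mathcal A(\psi_1,\theta_1).\tag{3.2}$$
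We allow $m=0$. For $m=0$ and $W=0$ this map is $F_Q$.

Let $\eta\le\eta_0$ be small, and assume $m\le\eta^{3/2}$. Denote by $\Upsilon_\eta$ the set of states with $Q\in\Upsilon$ and $|W|\le\eta$. For $\bar Q\in\Upsilon$, let $\Upsilon_\eta(\bar Q)$ be the part of $\Upsilon_\eta$ where $|Q-\bar Q|\le\eta$. A dot denotes the derivative along a curve with respect to its own parameter.

**Definition.** A *u-curve* is a $C^2$ family of states $\gamma(\theta)=(\psi(\theta),\theta,Q(\theta),W(\theta))$ on one obstacle, with $\theta$ in an open interval $I$, such that
$$0\le\dot\psi\le\tfrac12,\qquad|\dot Q|\le K\eta,\qquad|\dot W|\le K(m+\eta^2),\tag{3.3}$$
$$a|\ddot\psi|\le K,\qquad|\ddot Q|\le1,\qquad|\ddot W|\le\sqrt\eta.\tag{3.4}$$

A u-curve remains one when $\eta$ is increased. Since $\dot\varphi\ge1/2$, we have $|I|\le2\pi$.

**Definition.** A *frozen curve* $\bar\gamma$ is a u-curve for $m=0$ with $Q\equiv\bar Q$ and $W\equiv0$, and with $2K$ in place of $K$. It is *close* to a u-curve $\gamma\subset\Upsilon_\eta(\bar Q)$ if both are defined on the same interval and
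$$a|\bar\psi-\psi|\le K_1\eta,\qquad a|\dot{\bar\psi}-\dot\psi|\le K_2\eta,\tag{3.5}$$
where $a$ is evaluated on $\gamma$.

The large constants $K,K_1,K_2$ are chosen in this order in Section 4, and $\eta_0$ is chosen last. Constants $C$ never depend on $M$, on $\eta$ or on the curves.

A *density* on a u-curve is a function $\rho(\theta)$ of bounded variation that vanishes outside $I$; it may change sign. Its variation is taken over the whole line, so $\|\rho\|_1\le\pi\operatorname{Var}\rho$. We have
$$\rho=\int_0^\infty\bigl(\mathbf 1_{\{\rho>s\}}-\mathbf 1_{\{\rho<-s\}}\bigr)\,ds.$$
By the coarea formula, almost all these level sets are finite unions of intervals, and both $\operatorname{Var}$ and $\|\cdot\|_1$ are additive in this decomposition. Subcurves of u-curves are u-curves. Hence *the three inequalities below need only be proved for $\rho=\mathbf 1_I$*, in which case $\operatorname{Var}\rho=2$.

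### 3.3. Key technical results

A *branch* of a u-curve is a maximal open subinterval of $I$ on which the next collision is not grazing. The next obstacle is constant on a branch.

**Proposition 3.1 (Propagation).** *A u-curve $\gamma\subset\Upsilon_\eta$ has at most $C$ branches, and they cover $I$ up to finitely many points. Their images under $F$ are u-curves. For some constant $\lambda<1$, the images $\rho_j$ of any density $\rho$ satisfy*
$$\sum_j\operatorname{Var}\rho_j\le\lambda\operatorname{Var}\rho+C\|\rho\|_1.$$

The total $L^1$ norm is preserved. So, as long as the images stay in $\Upsilon_\eta$, the sum of the variations after any number of steps is at most $C\operatorname{Var}\rho$.

In the next two statements, $\|f\|_{C^1(\Omega_0)}\le1$ and $\gamma$ is a u-curve with $F^i\gamma\subset\Upsilon_\eta(\bar Q)$ for $0\le i\le k$.

**Proposition 3.2 (Comparison).** *If a frozen curve $\bar\gamma$ is close to $\gamma$, then*
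$$\Bigl|\int\rho\,\bigl[f(F^k\gamma)-f(F_{\bar Q}^k\bar\gamma)\bigr]\,d\theta\Bigr|\le C\eta\,\bigl(\operatorname{Var}\rho+k\|\rho\|_1\bigr).$$

**Proposition 3.3 (Equidistribution).** *For some constant $\vartheta<1$,*
$$\Bigl|\int\rho\,\bigl[f(F^k\gamma)-\mu(f)\bigr]\,d\theta\Bigr|\le C\,(k\eta+\vartheta^k)\operatorname{Var}\rho.$$

These propositions are proved in Section 4. Section 5 studies the limit process. Theorems A and B are derived in Sections 6 and 7.

## 4. Unstable curves and equidistribution

### 4.1. Unstable curves

Let $\gamma\subset\Upsilon_\eta$ be a u-curve on $O$. The *flight* from $\gamma(\theta)$ is the free motion of the particle and the disk, with all collisions ignored and with time scaled so that $|w|=1$. Only the boundedly many obstacles $O_1\ne O$ within distance $L_{\max}+1$ of $O$ are relevant. Let $I(O_1)$ be the open set of those $\theta$ whose flight enters the interior of $O_1$. On this set, (3.1)–(3.2) define a state $x_1$, whether or not $O_1$ is the first obstacle met.

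**Lemma 4.1.** *Let $K$ be large and $\eta\le\eta_0(K)$. The map $\theta\mapsto\theta_1$ takes each component of $I(O_1)$ diffeomorphically onto an interval $J$, and the states $x_1$ form a u-curve over $J$. The function $g=-d\theta/d\theta_1$ satisfies*
$$0<g\le\min\{\lambda_0,\ C\cos\varphi_1\},\qquad\Bigl|\frac{dg}{d\theta_1}\Bigr|\le CK,\qquad|J|\le C\sqrt{|I|}.\tag{4.1}$$
*Moreover, for a constant $C_0$,*
$$C_0^{-1}\le-\frac{d\sin\varphi_1}{d\theta}\le C_0.\tag{4.2}$$

*Proof.* In this proof, $C$ and $O(\cdot)$ do not depend on $K$ unless indicated. We have $|\dot W|\le\eta$. Hence $\dot\alpha=1+O(\eta)$ and $\dot h=O(\eta)$, while $\ddot\alpha$ and $\ddot h$ are bounded.

Treating angles as real numbers, put $\psi_1=(\theta_1+\alpha-\pi)/2$ and
$$H(x,\theta_1)=\bigl\langle b_1(\psi_1)-b(\psi)-\kappa Q,\ e(\alpha+\pi/2)\bigr\rangle.$$
This function has bounded derivatives up to order two, and it vanishes at a collision. There $\partial_{\theta_1}H=-c_1/2$ and $\partial_\psi H=-R\cos(\alpha-\psi)$. The derivative of $H$ along $\gamma$, with $\theta_1$ fixed, is $-D/2$, where
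$$D=(2\ell+c_1)\dot\alpha+2R\cos(\alpha-\psi)\,\dot\psi+2\kappa\langle\dot Q,e(\alpha+\pi/2)\rangle.$$
Thus
$$D=2\ell+c_1+2c\dot\psi+O(K\eta)\ \ge\ a_1,\tag{4.3}$$
and implicit differentiation gives
$$g=\frac{c_1}D\le\lambda_0,\qquad\dot\psi_1=\frac{1-g\dot\alpha}2\in\Bigl[0,\frac12\Bigr].\tag{4.4}$$
Since $d\varphi_1/d\theta_1=1-\dot\psi_1$, we get $d\sin\varphi_1/d\theta=-(1-\dot\psi_1)D/R_1$, which proves (4.2). Therefore $\varphi_1$ varies by at most $C\sqrt{|I|}$, and so does $\theta_1$.

The quantities $\theta,\psi,\psi_1,Q,W$ have bounded derivatives in $\theta_1$, and $R,R_1$ are $C^1$. The exact formula for $D$ now yields
$$\frac{dD}{d\theta_1}=-2gc\ddot\psi+O(1),\qquad\frac{dg}{d\theta_1}=\frac{2g^2c\ddot\psi}D+O(1),\qquad\ddot\psi_1=-\frac{g^2c\ddot\psi}D+O(1).$$
This completes (4.1). As $D\ge a_1$, it also gives $a_1|\ddot\psi_1|\le\lambda_0K+C$.

Finally, differentiating (3.2) in $\theta_1$ gives
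$$|\dot Q_1|\le\lambda_0|\dot Q|+C\eta,\qquad|\dot W_1|\le\lambda_0|\dot W|+C(m+\eta^2),$$
$$|\ddot Q_1|\le\lambda_0^2|\ddot Q|+O_K(\sqrt\eta),\qquad|\ddot W_1|\le\lambda_0^2|\ddot W|+O_K(\eta).$$
So (3.3)–(3.4) are reproduced whenever $K\ge C/(1-\lambda_0)$ and $\eta$ is small. ∎

We now fix $K$ and let constants depend on it. The lemma holds for $2K$ as well, so it applies to frozen curves.

### 4.2. Growth lemma

We record three geometric facts.

**(G1)** At an endpoint of a component of $I(O_1)$ that lies inside $I$, the flight grazes $O_1$, so $|\sin\varphi_1|\to1$ there. By (4.2), a component that reaches neither end of $I$ has length at least $2/C_0$.

**(G2)** Conversely, if the flight at $\theta$ grazes $O_1$, then $\theta$ is an endpoint of such a component. Indeed, the signed distance from the point of tangency to the line of flight has derivative $-D/2\ne0$, by (4.3) with $c_1=0$. So on one side of $\theta$ the flights enter $O_1$.

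**(G3)** On an interval where all flights meet two given obstacles, they meet them in the same order. Indeed, the two times of first contact are continuous in $\theta$ and are never equal.

*Proof of Proposition 3.1.* By (G1) and (G2), at most $C$ values of $\theta$ give grazing flights. This bounds the number of branches, and their images are u-curves by Lemma 4.1. The images of the density $\mathbf 1_I$ are the functions $g\mathbf 1_{J_j}$. By (4.1),
$$\operatorname{Var}(g\mathbf 1_{J_j})\le2\sup_{J_j}g+C\sqrt{|I|}.$$

Suppose first that $|I|<1/C_0$. Call a branch *steep* if $1-|\sin\varphi_1|>C_0|I|$ somewhere on it. On all other branches, $g\le C\sqrt{|I|}$. By (4.2), the obstacle of a steep branch is entered by the flights from every $\theta\in I$.

There is at most one steep branch. If there were two, some $\theta$ between them would have as its first contact a tangency with an obstacle $O''$. By (G1) and (G2), a component of $I(O'')$ would extend from $\theta$ to an end of $I$. It would contain one of the two steep branches, say the one with obstacle $O'$. Now $O''$ precedes $O'$ at $\theta$. By (G3) it precedes $O'$ on that branch too, which is impossible.

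Consequently, with $\lambda=(1+\lambda_0)/2$,
$$\sum_j\operatorname{Var}(g\mathbf 1_{J_j})\le2\lambda_0+C\sqrt{|I|}\le2\lambda+C'|I|.\tag{4.5}$$
For $|I|\ge1/C_0$ the left side is bounded, so (4.5) holds after $C$ and $C'$ are increased. ∎

### 4.3. Perturbative analysis

We pair a true collision with the frozen collision that has the same outgoing direction.

**Lemma 4.2.** *One can choose $K_1\ge\max a$ and $K_2$ so that the following holds. Let $\bar\gamma$ be close to $\gamma$. Then each branch of $\gamma$ contains two intervals $I_j$ and $\bar I_j$, possibly both empty, with these properties:*

1. *Each of them covers the branch up to length $C\eta$.*
2. *The images $F\gamma(I_j)$ and $F_{\bar Q}\bar\gamma(\bar I_j)$ are curves on the same obstacle and over the same interval $J_j$, and they satisfy (3.5).*
3. *On $J_j$ we have $|g-\bar g|\le C\eta$.*

*Proof.* In this proof, $C$ and $O(\cdot)$ do not depend on $K_1$ or $K_2$ unless indicated.

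**Step 1: the next obstacle is the same.** Compare the flights from $\gamma(\theta)$ and $\bar\gamma(\theta)$. Over the relevant bounded time, the two particles stay within $CK_1\eta$ of each other, and so do the two positions of each obstacle.

An obstacle contains the disk of radius $\min R$ tangent to it at any boundary point. So a flight entering at angle $\varphi_1$ reaches depth at least $(1-|\sin\varphi_1|)\min R$. Say that it enters *deeply* if $1-|\sin\varphi_1|\ge\Lambda\eta/C_0$. We choose $\Lambda$ to be a large multiple of $K_1$. Then, if either flight enters an obstacle deeply, there is a moment when both particles are inside that obstacle.

Let $\theta$ lie in a branch of $\gamma$ with obstacle $O_1$, at distance more than $2\Lambda\eta$ from its ends. By (4.2), on $[\theta-\Lambda\eta,\theta+\Lambda\eta]$ the true flights enter $O_1$ deeply. Hence the frozen flights enter it too.

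Suppose the frozen flight at $\theta$ meets some $O_2$ before $O_1$. By (4.2), (G2) and (G3), at some point of the same interval the frozen flight enters $O_2$ deeply, still before $O_1$. For that parameter, both particles are inside $O_2$ at one moment and inside $O_1$ at a later one. This contradicts the definition of the branch. So the branch, with $2\Lambda\eta$ removed from each end, lies in one branch of $\bar\gamma$ with the same obstacle $O_1$.

**Step 2: matching.** Let $I_j$ be the branch with $3\Lambda\eta$ removed from each end, and let $J_j$ be its image. Take $\theta\in I_j$, with image $\theta_1$. Since $H(\gamma(\theta),\theta_1)=0$, Taylor's formula gives
$$H(\bar\gamma(\theta),\theta_1)=c\,(\psi-\bar\psi)+O(\eta).$$
Within distance $\Lambda\eta$ of $\theta$, the derivative of $H(\bar\gamma(\cdot),\theta_1)$ is $-D/2+O_{K_1,K_2}(\eta)$. Hence this function vanishes at a point
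$$\bar\theta=\theta+\frac{2c\,(\psi-\bar\psi)}D+O(\eta),\qquad|\bar\theta-\theta|\le CK_1\eta<\Lambda\eta.\tag{4.6}$$
Here the right side is evaluated at $\theta$.

The corresponding normal angle on $O_1$ is $\bar\psi_1=\psi_1+(\bar\theta-\alpha)/2$. Because the true entry is deep, $\cos\varphi_1\ge\sqrt{\Lambda\eta/C_0}$, which is much larger than $|\bar\psi_1-\psi_1|$. So $|\theta_1-\bar\psi_1|<\pi/2$, and $\bar\psi_1$ describes the point of entry rather than of exit. By Step 1, $F_{\bar Q}\bar\gamma(\bar\theta)=(\bar\psi_1,\theta_1)$. The points $\bar\theta$ fill the frozen preimage $\bar I_j$ of $J_j$. It is an interval whose ends are within $\Lambda\eta$ of those of $I_j$.

**Step 3: the images are close.** From (4.6) and $D\ge a_1$,
$$a_1|\bar\psi_1-\psi_1|\le c|\bar\psi-\psi|+C\eta\le(\lambda_0K_1+C)\,\eta.$$
This is at most $K_1\eta$ for large $K_1$.

The angles and lengths of the two collisions differ by $O(K_1\eta)$, and $\dot{\bar\psi}(\bar\theta)=\dot{\bar\psi}(\theta)+O(K_1\eta)$. So (4.3) and (4.4) give
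$$\bar g-g=-\frac{2gc\,(\dot{\bar\psi}-\dot\psi)}D+O(K_1\eta),\qquad a_1|\dot{\bar\psi}_1-\dot\psi_1|\le(\lambda_0K_2+CK_1)\,\eta.$$
The last expression is at most $K_2\eta$ for large $K_2$. We now fix $K_1$ and $K_2$ and absorb them into $C$, which completes the proof. ∎

*Proof of Proposition 3.2.* We prove the bound $\eta\,(C_1\operatorname{Var}\rho+C_2k\|\rho\|_1)$ by induction on $k$. For $k=0$ it follows from (3.5) if $C_1$ is large.

For the induction step, take $\rho=\mathbf 1_I$. Let $\gamma_j$ and $\bar\gamma_j$ be the close images given by Lemma 4.2. Discard the unmatched parts of $I$, change variables to $\theta_1$, and replace $\bar g$ by $g$. The total error is $O(\eta)$, and we are left with
$$\sum_j\int_{J_j}g\,\bigl[f(F^{k-1}\gamma_j)-f(F_{\bar Q}^{k-1}\bar\gamma_j)\bigr]\,d\theta_1.$$
There is one interval $J_j$ per branch, and restricting a nonnegative density to an interval does not increase its variation. So (4.5) applies. By the inductive hypothesis, the original integral is at most
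$$\eta\,\bigl[C+C_1(2\lambda+C'|I|)+C_2(k-1)|I|\bigr]$$
in absolute value. This does not exceed $\eta\,(2C_1+C_2k|I|)$ if $2(1-\lambda)C_1\ge C$ and $C_2\ge C'C_1$. ∎

### 4.4. Equidistribution properties

*Proof of Proposition 3.3.* Take $\rho=\mathbf 1_I$ and $k\ge1$. We first show that
$$\Bigl|\int_I\bigl[f(F^k\gamma)-\mu(f)\bigr]\,d\theta\Bigr|\le C\,\bigl(k\eta+\eta^{-3}\vartheta_0^k\bigr).\tag{4.7}$$
We may assume $|I|>20\eta$.

Let $I'$ be $I$ with $4\eta$ removed from each end. On $I'$ we have $|\varphi|\le\pi/2-2\eta$. Choose a smooth cutoff $\omega$ supported in $I'$, with $0\le\omega\le1$, $\operatorname{Var}\omega=2$, $|\dot\omega|\le C/\eta$ and $\|\mathbf 1_I-\omega\|_1\le C\eta$.

For $|s|\le\eta$, the frozen curve $\bar\gamma_s(\theta)=(\psi(\theta)+s,\theta,\bar Q,0)$ is close to $\gamma$ on $I'$. By Proposition 3.2, the integral in (4.7) equals
$$\int\omega\,\bigl[f(F_{\bar Q}^k\bar\gamma_s)-\mu(f)\bigr]\,d\theta+O(k\eta).$$
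Average this over $s$ with the weight $\eta^{-1}\beta(s/\eta)$, where $\beta$ is a smooth probability density supported in $[-1,1]$. The main term becomes $\mu(u\cdot f\circ F_{\bar Q}^k)-\mu(u)\mu(f)$, with
$$u(\psi,\theta)=\mathrm{const}\cdot\frac{\omega(\theta)\,\beta\bigl((\psi-\psi(\theta))/\eta\bigr)}{\eta\,R(\psi)\cos(\theta-\psi)}.$$
On the support of $u$ the cosine is at least $\eta/2$, so $\|u\|_{C^1}\le C\eta^{-3}$. Now (1.3) gives (4.7).

The hypotheses persist when $\eta$ is increased. Applying (4.7) with $\max\{\eta,\eta_0\vartheta_0^{k/4}\}$ in place of $\eta$ proves the proposition, with $\vartheta=\vartheta_0^{1/5}$. ∎

## 5. The diffusion matrix and the limit process

### 5.1. Regularity of the diffusion matrix

**Lemma 5.1.** *The matrix $\sigma_Q^2$ is Hölder continuous on $\Upsilon$ with exponent $1/2$.*

*Proof.* Let $\eta=|Q-\bar Q|$ be small. Foliate $\Omega_0$ by the lines $\psi=\mathrm{const}$. With $m=0$ and $W=0$, each line defines a u-curve at $Q$ and a close frozen curve at $\bar Q$. Apply Proposition 3.2 with $\rho$ a component of $c\mathcal A$ and $f$ a component of $\mathcal A$, and integrate over $\psi$. Together with (1.3), this gives
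$$|\Gamma_j(Q)-\Gamma_j(\bar Q)|\le C\min\{|j|\eta,\ \vartheta_0^{|j|}\}.$$
The sum over $j$ is at most $C\eta\ln^2\eta\le C\sqrt\eta$. ∎

Assume A3. By continuity, there is $\delta_1\in(\delta_0/2,\delta_0)$ such that $\sigma_Q^2>0$ on the part of $\Upsilon$ where $\operatorname{dist}(Q,\partial\mathcal D)\ge\mathbf r+\delta_1$. Outside this set we interpolate to the identity matrix with a smooth cutoff. This yields a periodic, uniformly positive definite, $\frac12$-Hölder matrix $\sigma_Q$ on $\mathbb R^2$. The stopped equation (2.1) is unchanged.

### 5.2. Uniqueness for the stochastic differential equation

**Lemma 5.2.** *For every initial law, the system $d\mathbf Q=\mathbf V\,d\tau$, $d\mathbf V=\sigma_{\mathbf Q}\,d\mathbf w$ has a weak solution, and it is unique in law.*

*Proof.* Existence holds because the coefficients are continuous and grow at most linearly.

Mollifying $\sigma$ at scale $k^{-2}$ gives Lipschitz matrices $\sigma^{(k)}$, bounded and positive definite uniformly in $k$, with
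$$|\sigma_Q-\sigma^{(k)}_{Q'}|\le C\bigl(k|Q-Q'|+k^{-1}\bigr).\tag{5.1}$$
Let $P_k$ be the law on $[0,\tau_0]$ of the unique solution of the system with $\sigma^{(k)}$ in place of $\sigma$. We show that the law of any weak solution $(\mathbf Q,\mathbf V)$ equals $\lim P_k$.

With the same initial value and the same $\mathbf w$, solve the Lipschitz system
$$d\mathbf Q'=\mathbf V'd\tau,\qquad d\mathbf V'=\sigma^{(k)}_{\mathbf Q'}\,d\mathbf w+u\,d\tau,\qquad u=k^2(\mathbf Q-\mathbf Q')+2k(\mathbf V-\mathbf V').$$
Put $S=\sigma_{\mathbf Q}-\sigma^{(k)}_{\mathbf Q'}$. Then $\mathbf Q-\mathbf Q'$ is a critically damped oscillator driven by $S\,d\mathbf w$. Writing $r=\tau-s$, we have
$$(\mathbf Q-\mathbf Q')(\tau)=\int_0^\tau re^{-kr}S(s)\,d\mathbf w(s),\qquad u(\tau)=\int_0^\tau k(2-kr)e^{-kr}S(s)\,d\mathbf w(s).$$

Let $\Sigma=\sup_\tau\mathbb E|S(\tau)|^2$, which is finite. The Itô isometry gives $\mathbb E|\mathbf Q-\mathbf Q'|^2\le C\Sigma k^{-3}$ and $\mathbb E|u|^2\le C\Sigma k$. By (5.1),
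$$\Sigma\le C\Sigma/k+Ck^{-2}.$$
For large $k$ it follows that $\Sigma\le Ck^{-2}$ and $\mathbb E|u|^2\le C/k$. By Doob's inequality, $(\mathbf Q',\mathbf V')\to(\mathbf Q,\mathbf V)$ uniformly on $[0,\tau_0]$ in probability.

Now switch $u$ off once $\int_0^\tau|(\sigma^{(k)}_{\mathbf Q'})^{-1}u|^2ds$ reaches $k^{-1/2}$. This changes the path on $[0,\tau_0]$ with probability $O(k^{-1/2})$. By Girsanov's theorem, the modified process has law $P_k$ under a measure whose density $Z$ satisfies $\mathbb E(Z-1)^2\le\exp(k^{-1/2})-1$. So the total variation distance between $P_k$ and the law of $(\mathbf Q',\mathbf V')$ tends to zero. ∎

A well-posed martingale problem also has a unique solution when stopped on leaving an open set [EK, Theorem 4.6.1]. This proves the first assertion of Theorem A.

### 5.3. The stopping rule

Let $\tau_*$ be the first time at which the unstopped solution of (2.1) satisfies $\operatorname{dist}(\mathbf Q,\partial\mathcal D)=\mathbf r+\delta_0$.

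**Lemma 5.3.** *Almost surely $\tau_*\ne\tau_0$. Almost surely on $\{\tau_*<\tau_0\}$, the distance falls below $\mathbf r+\delta_0$ at times arbitrarily close to $\tau_*$.*

*Proof.* Fix a lifted scatterer $\mathbb B$ and let $f=\operatorname{dist}(\cdot,\mathbb B)-\mathbf r-\delta_0$. Smooth $f$ near $\mathbb B$, keeping it negative there, so that it is $C^2$ with bounded derivatives. Near its zero set, $|\nabla f|=1$. For a stopping time $S\le\tau_0$, Taylor's formula gives
$$f(\mathbf Q(S+t))=f+t\langle\nabla f,\mathbf V(S)\rangle+t^{3/2}\bigl(\langle\sigma\nabla f,\xi_t\rangle+o(1)\bigr).$$
Here $f,\nabla f,\sigma$ on the right are taken at $\mathbf Q(S)$, and $o(1)$ tends to zero in probability as $t\to0$, uniformly in $S$. The vector
$$\xi_t=t^{-3/2}\int_0^t(t-s)\,d\mathbf w(S+s)$$
is Gaussian with covariance $I/3$ and is independent of the past at $S$.

First take $S=\tau_0-t$. The event $f(\mathbf Q(\tau_0))=0$ forces a conditionally Gaussian variable, with variance bounded below, to lie within $o(1)$ of a number determined by the past. Letting $t\to0$ shows that this event has probability zero.

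Next take $S=\tau_*\wedge\tau_0$. On the event $f(\mathbf Q(S))=0$ we have $\langle\nabla f,\mathbf V(S)\rangle\le0$. Choose $t_i\to0$ along which $o(1)\to0$ almost surely. The events $\langle\sigma\nabla f,\xi_{t_i}\rangle<-|\sigma\nabla f|$ have a fixed positive conditional probability. By Blumenthal's zero–one law, infinitely many of them occur. So $f(\mathbf Q(S+t_i))<0$ for infinitely many $i$. ∎

## 6. Martingale estimates

### 6.1. General setting

We turn to the convergence in Theorem A. By splitting the initial density and approximating it in $L^1$, we may assume that it is a fixed function of bounded variation supported on a half-circle of directions.

If $q(0)$ lies on an obstacle, the initial states form a u-curve with $\psi$ constant, $Q=Q_0$ and $W=0$. Otherwise, for the first flight only, we treat $q(0)$ as a fixed obstacle with $b\equiv q(0)$ and $R\equiv0$. We then take $\psi$ to be the middle of the half-circle, and reduce $\ell_0$ below the distance from $q(0)$ to the obstacles. Proposition 3.1 still applies, since its proof uses only $R\ge0$ for the obstacle of departure.

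Put $\varepsilon=M^{-1/3}$ and $L=\lceil\ln^2\varepsilon\rceil$. Let $x_n$ be the state after the $n$th collision, which occurs at time $t_n$. Write $\mathcal A_n=\mathcal A(x_n)$, and let $\ell(x_n)$ be the length $\ell$ of the following flight. The slow variables are
$$X_n=(Q_n,U_n,T_n),\qquad U_n=\varepsilon^{-2}V_n,\qquad T_n=\varepsilon^2t_n.$$

While $U_n$ is bounded and $Q_n\in\Upsilon$, equation (1.2) gives $|w_{n+1}|=1+\varepsilon p(U_n)+O(\varepsilon^2)$, where $p(U)=-|U|^2/2$. Hence
$$\begin{aligned}U_{n+1}-U_n&=\varepsilon\bigl(1+\varepsilon p(U_n)\bigr)\mathcal A_{n+1}+O(\varepsilon^3),\\ Q_{n+1}-Q_n&=\varepsilon^2\ell(x_n)\,U_n+O(\varepsilon^3),\\ T_{n+1}-T_n&=\varepsilon^2\ell(x_n)+O(\varepsilon^3).\end{aligned}\tag{6.1}$$

Fix a large $N$, on which constants may now depend, and put $\eta=2N\varepsilon^2$. With $Q$ lifted to the plane, let
$$G=\{X\in\mathbb R^5:\ |X|<N,\ Q\in\mathcal D,\ \operatorname{dist}(Q,\partial\mathcal D)>\mathbf r+\delta_1\}.$$
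Let $\mathcal G_n$ be generated by the partition of the initial interval into $n$-step branches. Let $\hat X_n=(\hat Q_n,\hat U_n,\hat T_n)$ be the value of $X_n$ at the midpoint of the atom, and set
$$\nu=\min\{n:\hat X_n\notin G\}.$$

We claim that for $n\le\nu$ the image of each atom is a u-curve on which
$$|\dot X_n|\le C\varepsilon.\tag{6.2}$$
We argue by induction. If the claim holds for some $n<\nu$, then by (6.1) all of $X_n,\dots,X_{n+L}$ are within $C\varepsilon L$ of $\hat X_n\in G$. So the corresponding states lie in $\Upsilon_\eta$, and Proposition 3.1 applies.

On a u-curve, $\dot Q=O(\varepsilon^2)$ and $\dot W=O(\varepsilon^3)$. By (1.2),
$$|w|^{-2}=|e(\theta)+\iota W|^2+M|W|^2,\tag{6.3}$$
so the derivative of $|w|$ is $O(\varepsilon^2)$. Hence $\dot V=O(\varepsilon^3)$ and $\dot U=O(\varepsilon)$. Finally, $T_{n+1}=T_n+\varepsilon^2\ell(x_n)/|w_{n+1}|$ gives $|\dot T_{n+1}|\le\lambda_0|\dot T_n|+C\varepsilon^2$. This proves the claim.

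Each collision increases $T$ by at least $\varepsilon^2\ell_0/2$, so $\nu\le C\varepsilon^{-2}$.

Let $Z_n$ be the variation of the conditional density of $\theta_n$ given $\mathcal G_n$. Then $Z_n\ge1/\pi$. The expectation of $Z_n$ over a union of atoms is the sum of the variations of their unnormalized densities. So Proposition 3.1 gives
$$\mathbb E\,[Z_n;\ n\le\nu]\le C.\tag{6.4}$$

### 6.2. The mean increment

Define
$$\mathcal L=\partial_T+\langle U,\nabla_Q\rangle+\tfrac12\operatorname{tr}\bigl(\sigma_Q^2\nabla_U^2\bigr).$$

**Lemma 6.1.** *For every smooth function $\Phi$ on $\mathbb R^5$, uniformly on $\{1\le n<\nu\}$,*
$$\mathbb E\bigl[\Phi(X_{n+L})-\Phi(X_{n+L-1})\,\big|\,\mathcal G_n\bigr]=\varepsilon^2\bar L\,\mathcal L\Phi(\hat X_n)+o(\varepsilon^2)\,Z_n.$$

*Proof.* Put $r=n+L$. Expand the increment at $X_{r-1}$, and then expand the coefficients at $X_n$. By (6.1),
$$\begin{aligned}\Phi(X_r)-\Phi(X_{r-1})={}&\varepsilon(1+\varepsilon p)\langle\nabla_U\Phi,\mathcal A_r\rangle+\varepsilon^2\ell(x_{r-1})\bigl(\partial_T\Phi+\langle U,\nabla_Q\Phi\rangle\bigr)\\&+\varepsilon^2\Bigl\langle\nabla_U^2\Phi\;\mathcal A_r,\ \tfrac12\mathcal A_r+\sum_{j=1}^{L-1}\mathcal A_{r-j}\Bigr\rangle+O(\varepsilon^3L^2).\end{aligned}\tag{6.5}$$
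All coefficients are taken at $X_n$. By (6.2), in the second and third terms they may be taken at $\hat X_n$ instead. The states $x_n,\dots,x_r$ lie in $\Upsilon_{\eta'}(\hat Q_n)$ with $\eta'=CL\varepsilon^2$, and we use Proposition 3.3 with this $\eta'$.

*The first term.* Absorb its coefficient into the density. By (6.2), the variation remains at most $CZ_n$. Since $\mu(\mathcal A)=0$, the conditional mean of this term is bounded by
$$C\varepsilon\,(L\eta'+\vartheta^L)\,Z_n=o(\varepsilon^2)\,Z_n.$$

*Distant correlations.* Push the density forward to time $r-j$ and multiply it by a component of $\mathcal A$. By Proposition 3.1, the variations sum to at most $CZ_n$. Proposition 3.3 for the remaining $j$ steps gives
$$\bigl|\mathbb E[\mathcal A_{r-j}\mathcal A_r^T\mid\mathcal G_n]\bigr|\le C(j\eta'+\vartheta^j)\,Z_n.$$
For any fixed $j_0$, the sum over $j_0<j<L$ is therefore at most $(C\vartheta^{j_0}+o(1))Z_n$.

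*The remaining terms.* Fix $j$ and let $f(x)=\mathcal A(x)\mathcal A(F^jx)^T$, or let $j=1$ and $f=\ell$. Denote by $f_Q$ the corresponding function of the frozen billiard. We claim that
$$\mathbb E[f(x_{r-j})\mid\mathcal G_n]=\mu(f_{\hat Q_n})+o(1)\,Z_n.\tag{6.6}$$
Suppose this fails along a sequence of atoms with $M\to\infty$. Since $f$ is bounded, $Z_n$ is bounded along the sequence, and we may assume $\hat Q_n\to\bar Q$. By Proposition 3.3, the conditional law of $(\psi_{r-j},\theta_{r-j})$ converges weakly to $\mu$.

For $\mu$-almost every $z$, the first $j$ collisions of $z$ under $F_{\bar Q}$ are not grazing. For such $z$, the function $f$ tends to $f_{\bar Q}(z)$ as $(\psi,\theta,Q,W,m)\to(z,\bar Q,0,0)$. By the continuous mapping theorem, the left side of (6.6) tends to $\mu(f_{\bar Q})$. So does $\mu(f_{\hat Q_n})$. As $Z_n\ge1/\pi$, this is a contradiction.

The averages in (6.6) are $\Gamma_j(\hat Q_n)$ and $\bar L$. Substitute them into (6.5), let $M\to\infty$ and then $j_0\to\infty$, and use (1.4). ∎

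### 6.3. Tightness and martingale property

For $n\le\nu$ put $Y_n=\mathbb E[\Phi(X_{n+L-1})\mid\mathcal G_n]$. Then $Y_n=\Phi(\hat X_n)+O(\varepsilon L)$. For $1\le n<\nu$, the drift $\mathbb E[Y_{n+1}-Y_n\mid\mathcal G_n]$ is exactly the quantity in Lemma 6.1. For $n=0$ it is $O(\varepsilon)$. By (6.4) and $\nu\le C\varepsilon^{-2}$, the absolute values of the errors in Lemma 6.1 have total expectation $o(1)$.

Set $\tilde X(\tau)=\hat X_{\lfloor\tau/(\bar L\varepsilon^2)\rfloor\wedge\nu}$ and $\tilde\nu=\bar L\varepsilon^2\nu$. The Doob decomposition of $Y_{n\wedge\nu}$ gives
$$\Phi(\tilde X(\tau))-\int_0^{\tau\wedge\tilde\nu}\mathcal L\Phi(\tilde X(s))\,ds=\text{martingale}+E_\Phi(\tau),\qquad\mathbb E\sup_\tau|E_\Phi(\tau)|\to0.\tag{6.7}$$

Let $S\le S'\le S+\delta$ be stopping times. We have the identity
$$|\tilde X(S')-\tilde X(S)|^2=|\tilde X(S')|^2-|\tilde X(S)|^2-2\langle\tilde X(S),\tilde X(S')-\tilde X(S)\rangle.$$
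Apply (6.7) to $|X|^2$ and to the coordinate functions, and use optional stopping. This gives
$$\mathbb E|\tilde X(S')-\tilde X(S)|^2\le C\delta+o(1).$$
The processes $\tilde X$ are uniformly bounded, so they are tight by Aldous's criterion [A]. Their jumps are $O(\varepsilon)$, so every limit point is continuous.

Let $(\mathbf X,\nu_\infty)$ be a limit point of $(\tilde X,\tilde\nu)$. By (6.7), the process
$$\Phi(\mathbf X(\tau))-\int_0^{\tau\wedge\nu_\infty}\mathcal L\Phi(\mathbf X(s))\,ds$$
is a martingale in the filtration generated by $(\mathbf X(s),s\wedge\nu_\infty)$. Since $\mathbf X(\nu_\infty)\notin G$, the exit time $\zeta$ of $\mathbf X$ from $G$ is at most $\nu_\infty$. So $\mathbf X(\cdot\wedge\zeta)$ solves the martingale problem for $\mathcal L$ stopped on leaving $G$. By Section 5.2, it has the law of $(\mathbf Q(\tau),\mathbf V(\tau),\tau)$ run until it leaves $G$.

### 6.4. Transition to continuous time

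Along the chosen subsequence we may assume, by Skorokhod's representation, that $\tilde X\to\mathbf X$ uniformly almost surely. At rescaled time $T_n$, the disk has position $Q_n$ and rescaled velocity $U_n$. Until the next collision the velocity is constant and the position changes by $O(\varepsilon^2)$. The last coordinate of $\mathbf X$ equals $\tau$ on $[0,\zeta]$. Hence
$$\bigl(Q(\tau M^{2/3}),\,M^{2/3}V(\tau M^{2/3})\bigr)\to(\mathbf Q(\tau),\mathbf V(\tau))$$
uniformly on compact subsets of $[0,\zeta)$.

Since $\delta_1<\delta_0$, the event $\zeta>\tau_*\wedge\tau_0$ has probability tending to one as $N\to\infty$. On this event, Lemma 5.3 leaves two cases.

* If $\tau_*>\tau_0$, then for large $M$ the disk is not stopped during $[0,\tau_0]$.
* If $\tau_*<\tau_0$, then the rescaled stopping times of the disk converge to $\tau_*$.

In both cases the stopped processes converge in the Skorokhod topology on $[0,\tau_0]$. Every sequence $M\to\infty$ has a subsequence of this kind, and $N$ is arbitrary. Theorem A is proved. ∎

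## 7. The disk in linear motion

To prove Theorem B, choose $\delta_0$ so that $\operatorname{dist}(Q^\dagger,\partial\mathcal D)>\mathbf r+\delta_0$ on $[0,\tau_0]$. Take $\delta_1=3\delta_0/4$, and extend $\sigma_Q$ from $\Upsilon$ to a bounded continuous matrix function. We repeat Section 6 with
$$\varepsilon=M^{-1/4},\qquad U=\varepsilon^{-3}(V-V_0),\qquad T=\varepsilon^2t,\qquad s_0=\sqrt{1-\chi^2}.$$

Now $V=\varepsilon^2(\chi u_0+\varepsilon U)$, so again $|W|\le\eta=2N\varepsilon^2$ for large $N$, and $m\le\eta^{3/2}$. On the initial curve $W=V_0/|w|$ has first and second derivatives $O(\eta^2)$, so it is a u-curve if $K$ is large.

On u-curves we now have $\dot W=O(\varepsilon^4)$. By (6.3), the derivative of $|w|$ is $O(\varepsilon^2)$. Hence $\dot V=O(\varepsilon^4)$, and (6.2) holds as before.

Equation (1.2) gives $|w|=s_0+\varepsilon p(U)+O(\varepsilon^2)$, with $p(U)=-\chi\langle u_0,U\rangle/s_0$. Up to $O(\varepsilon^3)$, the three increments in (6.1) become
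$$\varepsilon\bigl(s_0+\varepsilon p(U_n)\bigr)\mathcal A_{n+1},\qquad\varepsilon^2\ell(x_n)\,\chi u_0/s_0,\qquad\varepsilon^2\ell(x_n)/s_0.$$
Only the coefficients in (6.5) change. So Lemma 6.1 and Section 6.3 hold with $\bar L/s_0$ in place of $\bar L$ and with
$$\mathcal L=\partial_T+\chi\langle u_0,\nabla_Q\rangle+\tfrac12s_0^3\operatorname{tr}\bigl(\sigma_Q^2\nabla_U^2\bigr).$$

This martingale problem is well posed without A3. Its $Q$-component is $Q^\dagger$. Its $U$-component is a continuous martingale with deterministic quadratic variation $s_0^3\int_0^\tau\sigma^2_{Q^\dagger(s)}\,ds$, and so it has the law of the process $\mathbf V$ in Theorem B.

The probability that $\zeta>\tau_0$ tends to one as $N\to\infty$. The first paragraph of Section 6.4 therefore gives convergence of the rescaled velocity. The rescaled position is its integral, so it converges too. Theorem B is proved. ∎

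## Bibliography

[A] D. Aldous, *Stopping times and tightness*, Ann. Probab. 6 (1978), 335–340.

[BM] M. Bialy and A. E. Mironov, *Angular billiard and algebraic Birkhoff conjecture*, Adv. Math. 313 (2017), 102–126.

[BNST] P. Bálint, P. Nándori, D. Szász and I. P. Tóth, *Equidistribution for standard pairs in planar dispersing billiard flows*, Ann. Henri Poincaré 19 (2018), 979–1042.

[CCL] G. Canestrari, S. Chen and C. Liverani, *Sinai billiards and the Lorentz gas in dimension three*, arXiv:2612.34990.

[CD] N. Chernov and D. Dolgopyat, *Brownian Brownian motion – I*, Mem. Amer. Math. Soc. 198 (2009), no. 927.

[CM] N. Chernov and R. Markarian, *Chaotic Billiards*, Amer. Math. Soc., 2006.

[DL1] M. F. Demers and C. Liverani, *Stability of statistical properties in two-dimensional piecewise hyperbolic maps*, Trans. Amer. Math. Soc. 360 (2008), 4777–4814.

[DL2] M. F. Demers and C. Liverani, *Projective cones for sequential dispersing billiards*, Comm. Math. Phys. 401 (2023), 841–923; arXiv:2104.06947.

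[DZ] M. F. Demers and H.-K. Zhang, *A functional analytic approach to perturbations of the Lorentz gas*, Comm. Math. Phys. 324 (2013), 767–830.

[EK] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[Ke] G. Keller, *Stochastic stability in some chaotic dynamical systems*, Monatsh. Math. 94 (1982), 313–333.

[KS] A. Kulik and M. Scheutzow, *Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach*, Ann. Probab. 48 (2020), 3041–3076.

[Ku] T. G. Kurtz, *Semigroups of conditioned shifts and approximation of Markov processes*, Ann. Probab. 3 (1975), 618–642.

[LY] A. Lasota and J. A. Yorke, *On the existence of invariant measures for piecewise monotonic transformations*, Trans. Amer. Math. Soc. 186 (1973), 481–488.

[Me] S. Menozzi, *Parametrix techniques and martingale problems for some degenerate Kolmogorov equations*, Electron. Commun. Probab. 16 (2011), 234–250.

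[P] E. Priola, *On weak uniqueness for some degenerate SDEs by global $L^p$ estimates*, Potential Anal. 42 (2015), 247–281.

[R] M. Rychlik, *Bounded variation and invariant measures*, Studia Math. 76 (1983), 69–80.

[SYZ] M. Stenlund, L.-S. Young and H.-K. Zhang, *Dispersing billiards with moving scatterers*, Comm. Math. Phys. 322 (2013), 909–955.

[Y] L.-S. Young, *Statistical properties of dynamical systems with some hyperbolicity*, Ann. of Math. 147 (1998), 585–650.
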